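# Accelerating Hidden Convex Optimization: Optimal Rates Without Knowing the Map

Claude

*Autonomous unpublished manuscript*

## Abstract

A function is *hidden convex* if it becomes convex after a change of variables that the algorithm cannot evaluate. The best general guarantees known to us for this class are $\tilde O(\epsilon^{-1})$ gradient evaluations for smooth objectives and $\tilde O(\epsilon^{-3})$ for stochastic or nonsmooth ones. We show that when the change of variables has a Lipschitz Jacobian, one accelerated method attains the optimal convex rates, $O(\epsilon^{-1/2})$ and $O(\epsilon^{-2})$, including under constraints. We also show that hidden convexity and convexity differ at high accuracy. For bi-Lipschitz changes of variables in fixed dimension $d$, the deterministic query complexity is $\log^d(1/\epsilon)$ up to $\log\log$ factors, and no deterministic method is polynomial in both $d$ and $\log(1/\epsilon)$.

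## 1 Introduction

This paper concerns problems of the form

$$\min_{x\in X} f(x),\qquad f=g\circ\phi, \tag{1}$$

where $X\subseteq\mathbb R^d$ is convex, $\phi$ is an invertible map with convex image, and $g$ is convex. An algorithm may query $f$ and project onto $X$, but it has no access to $g$ or $\phi$. Such problems arise in reinforcement learning and revenue management. Norms are Euclidean, $\Pi_X$ is the projection onto $X$, and $x^*$ is a minimizer, with value $f^*$.

Fatkhullin, He and Hu [2] proved that projected gradient methods solve (1) globally, at rates polynomially worse than those of convex optimization. We ask whether this loss is necessary. If $\phi$ has a Lipschitz Jacobian, it is not:

| Oracle | Earlier bound [2, 3] | Theorem 3 | Convex lower bound [4] |
|---|---|---|---|
| Smooth, exact | $\tilde O(\epsilon^{-1})$ | $O(\epsilon^{-1/2})$ | $\Omega(\epsilon^{-1/2})$ |
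| Smooth, bounded variance | $\tilde O(\epsilon^{-3})$ | $O(\epsilon^{-2})$ | $\Omega(\epsilon^{-2})$ |
| Nonsmooth, exact or noisy | $\tilde O(\epsilon^{-3})$ | $O(\epsilon^{-2})$ | $\Omega(\epsilon^{-2})$ |

The earlier bounds do not assume a Lipschitz Jacobian, but we know of no better general bounds under that assumption.

Our approach comes from Wilson, Mackey and Wibisono [1]. They observed that if higher derivatives are controlled by the gradient, a property they call *strong smoothness*, then rescaled gradient steps make progress that a single Lyapunov function can accelerate. Hidden convex functions have a one-sided form of this property: their failure of convexity is proportional to the gradient. Such an error can be rewritten as a displacement of the minimizer in the Lyapunov function. Rescaling the gradient step then ensures that the displaced minimizer moves slowly.

We also ask whether (1) admits an analogue of cutting-plane methods, which solve convex problems with $O(d\log(1/\epsilon))$ queries [4]. For bi-Lipschitz maps it does not, even when the distortion is arbitrarily close to one. We determine the exact power of $\log(1/\epsilon)$.

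Section 2 introduces the function class, Section 3 gives the accelerated method, and Section 4 treats high accuracy. Sections 5 to 7 contain related work, examples and discussion. All proofs are in the appendices.

## 2 Hidden Convex Functions

**Definition 1.** Let $X\subseteq\mathbb R^d$ be closed and convex with nonempty interior. A function $f=g\circ\phi$ is **hidden convex** if $U=\phi(X)\subseteq\mathbb R^d$ is convex, $g$ is convex on $U$, and

$$\|\phi(x)-\phi(x')\|\ge\|x-x'\|\qquad\text{for all }x,x'\in X. \tag{2}$$

Any positive constant in (2) can be normalized to one by scaling $\phi$. In this section and the next we also assume the following.

**Assumption 1.**

1. $U$ has diameter at most $D$, and $\phi$ has an $M$-Lipschitz Jacobian $J$ on $X$.
2. For a selection $g'(u)\in\partial g(u)$, the field $f'(x)=J(x)^\top g'(\phi(x))$ satisfies $\|f'(x)-f'(x')\|\le L\|x-x'\|+G$ on $X$.
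3. Queried at $x\in X$, the oracle returns $\xi$ with $\mathbb E\xi=f'(x)$ and $\mathbb E\|\xi-f'(x)\|^2\le\sigma^2$, conditionally on the past.

Smooth objectives have $G=0$, and Lipschitz objectives can take $L=0$. We write $\Sigma=G+2\sigma$ and $\kappa=1+MD$, and assume $L+\Sigma>0$.

The *apparent position* of $y$, as seen from $x$, is

$$p_x(y)=x+J(x)^{-1}\big(\phi(y)-\phi(x)\big).$$

It is used only in the analysis. Let $N_X(x)$ denote the normal cone of $X$ at $x$.

**Lemma 1.** *Let $x,x',y\in X$.*

*(a) If $s\in f'(x)+N_X(x)$, then $f(y)\ge f(x)+\langle s,p_x(y)-x\rangle$.*

*(b) $\|p_x(y)-y\|\le\frac M2\|y-x\|^2$.*

*(c) If the three points have pairwise distances at most $\rho$ and $M\rho\le1$, then $\|p_x(y)-p_{x'}(y)\|\le2M\rho\|x-x'\|$.*

The proof is in Appendix A. Parts (a) and (b) give

$$f(y)\ge f(x)+\langle f'(x),y-x\rangle-\tfrac M2\|f'(x)\|\,\|y-x\|^2,$$

which is the lower half of the second-derivative condition in strong smoothness of order $\infty$ [1]. Part (c) adds that the error varies slowly with the viewpoint.

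## 3 Accelerating Descent under Hidden Convexity

To compete with a point $\bar x$, we use the Lyapunov function

$$E_k=A_k\big(f(y_k)-f(\bar x)\big)+\frac{\beta_k}{2}\|z_k-c_k\|^2 .$$

For convex $f$, the target $c_k$ would be $\bar x$ itself, as in [1]. Here it is the apparent position of $\bar x$ seen from $y_k$, plus a small correction.

### 3.1 Acceleration in a ball

Given a radius $r$, set

$$A_k=\frac{k(k+1)(k+2)}3,\quad a_k=k(k+1),\quad \tau_k=\frac{a_k}{A_k}=\frac3{k+2},\quad \beta_k=5Lk+\frac{\Sigma k^{5/2}}r .$$

> **Algorithm 1** (Accelerated rescaled projected gradient method)
>
> **Require:** $x_0\in X$, a radius $r$, and a number of iterations $K$.
>
> Let $B$ be the closed ball of radius $r$ around $x_0$, and set $y_0=z_0=x_0$. For $k=1,\dots,K$:
>
> 1. Set $x_k=(1-\tau_k)y_{k-1}+\tau_kz_{k-1}$, and let $h_k$ be the oracle's answer at $\Pi_X(x_k)$.
> 2. Set $y_k=\Pi_X(x_k-\eta_kh_k)$, where $\eta_k$ is the largest number in $(0,a_k\tau_k/\beta_k]$ for which $\|y_k-x_k\|\le2r\tau_k$.
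> 3. Set $\nu_k=(x_k-y_k)/\eta_k-h_k$, and let $\xi_k$ be the oracle's answer at $y_k$.
> 4. Set $z_k=\Pi_B\big(z_{k-1}-\frac{a_k}{\beta_k}(\xi_k+\nu_k)\big)$.
>
> **Return** $y_K$.

Away from the boundary of $X$, step 2 is an ordinary gradient step when $h_k$ is small and a normalized gradient step when it is large. These are the rescaled steps of orders $2$ and $\infty$ in [1]. Finding $\eta_k$ is a scalar search that makes no oracle calls.

**Theorem 2.** *Suppose Assumption 1 holds and $Mr\le1/50$. For every $\bar x\in X$ with $\|\bar x-x_0\|\le r/2$, Algorithm 1 satisfies*

$$\mathbb Ef(y_K)-f(\bar x)\le\frac{240Lr^2}{K^2}+\frac{60\Sigma r}{\sqrt K}. \tag{3}$$

The proof is in Appendix B.1. The viewpoint $y_k$ moves by $O(r/k)$ per iteration, and the growing weights $\beta_k$ absorb the resulting drift of $c_k$ with no logarithmic loss.

### 3.2 Global convergence

Let $\Delta\ge f(x^0)-f^*$, and set

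$$r=\min\Big\{2D,\frac1{50M}\Big\},\qquad q=\frac r{2D},\qquad \delta_s=\Delta\Big(1-\frac q2\Big)^s .$$

For $s=0,1,\dots$, let $x^{s+1}$ be the output of Algorithm 1 started at $x^s$. Use the smallest $K\ge1$ for which each term on the right of (3) is at most $q\delta_s/4$.

**Theorem 3.** *Suppose Assumption 1 holds and $0<\epsilon\le\Delta$. Let $S$ be the first index with $\delta_S\le\epsilon$. Then $\mathbb Ef(x^S)-f^*\le\epsilon$, and the total number of oracle calls is*

$$O\left(\sqrt{\frac{\kappa LD^2}{\epsilon}}+\frac{\kappa(G+\sigma)^2D^2}{\epsilon^2}+\kappa\log\frac{2\Delta}\epsilon\right).$$

The proof is in Appendix B.2. The class contains all convex problems, for which $\Omega\big(\sqrt{LD^2/\epsilon}+(G+\sigma)^2D^2/\epsilon^2\big)$ calls are necessary in sufficiently high dimension [4, 12]. For bounded $\kappa$, the first two terms are therefore optimal up to constants.

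**Remark 1 (Restarting under hidden strong convexity).** Suppose $G=\sigma=0$ and $g$ is $\mu$-strongly convex. The proof uses $D$ only to bound $\|\phi(x^s)-\phi(x^*)\|$, which is now at most $\sqrt{2\Delta/\mu}$. Applying Theorem 3 repeatedly to halve the gap gives $O\big((\sqrt{\kappa L/\mu}+\kappa)\log(2\Delta/\epsilon)\big)$ calls.

## 4 High Accuracy

In this section we drop Assumption 1. Instead, $X=U=\mathbb R^d$, the map $\phi$ is $\Lambda$-Lipschitz, $g$ is $G$-Lipschitz, and $\|\phi(x_0)-\phi(x^*)\|\le D$. Sublevel sets can now be thin and bent, so cutting planes are invalid.

### 4.1 Nested search

Fix an integer $n\ge1$ and let $\theta=1/(126\Lambda^2)$.

> **Algorithm 2** (Nested search $\mathcal S_j(x,r)$)
>
> If $j=0$, return $x$. Otherwise, for $\rho=r,\ r/2,\ \dots,\ r/2^{n-1}$:
>
> 1. Choose a $(\theta\rho/\Lambda)$-net of the ball of radius $2\rho$ around $x$, consisting of at most $(505\Lambda^3)^d$ points of that ball.
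> 2. Compute $\mathcal S_{j-1}(w,\theta\rho)$ for every net point $w$.
> 3. Replace $x$ by the point of least value among these outputs and $x$ itself.
>
> **Return** $x$.

**Theorem 4.** *The point $\mathcal S_d(x_0,D)$ has value at most $f^*+GD2^{-n}$. Computing it takes at most $(d+1)(505\Lambda^3)^{d^2}n^d$ evaluations of $f$.*

### 4.2 A matching lower bound

An oracle is *local* if its answer depends only on $f$ in an arbitrarily small neighborhood of the query. Values and subgradients are examples. We count a method's output as one of its queries.

**Theorem 5.** *For every $\Lambda\in(1,2]$ there is a constant $C$ with the following property. Let $d\ge1$ and $n\ge2$. For every deterministic method that makes fewer than $n^d$ calls to a local oracle, there is an instance with $x_0=0$, $D=1$ and $G=2$ on which every query $x$ satisfies*

$$f(x)-f^*>n^{-Cd^3n}.$$

Both proofs are in Appendix C. For fixed $d$ and $\Lambda>1$, the two theorems place the complexity between

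$$\Omega\Big(\big(\log\tfrac1\epsilon\big/\log\log\tfrac1\epsilon\big)^d\Big)\qquad\text{and}\qquad O\big(\log^d\tfrac1\epsilon\big).$$

Taking $n=2$ shows that accuracy $2^{-O(d^3)}$ requires $2^d$ queries. Hence no deterministic method uses $\mathrm{poly}(d,\log(1/\epsilon))$ queries.

## 5 Related Work

**Hidden convexity.** Comparing an iterate with a point on a segment in the hidden space, as we do in Theorem 3, appears in [2, 5, 6]. Stochastic rates better than $\epsilon^{-3}$ were known under additional structure:

- access to information about the Jacobian [8];
- variance reduction, or second-order smoothness of the objective [7, 9];
- a compatibility condition under which gradient descent imitates mirror descent on $g$ [10, 11].

Theorem 3 uses none of these.

**Acceleration.** Algorithm 1 follows the scheme of [1] that evaluates the gradient at the new point, which in turn builds on Monteiro and Svaiter [13]. Its handling of noise follows [12, 14]. The stability of averaged query points was used by Cutkosky [15], and the cost of a moving comparator is the path-length term of Zinkevich [16].

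Riemannian accelerated methods also track a target that depends on the viewpoint, and control it by working in small balls [17, 18]. They compute exponential and logarithm maps, which in our setting would require knowing $\phi$. Chaining approximate minimizations over balls is studied in [19].

**Nested methods.** Recursing on the floor of a valley goes back to Gelfand and Tsetlin [20]. It gives nearly linear convergence of gradient descent under fourth-order growth [21, 22], and a related recursion gives low-memory cutting-plane methods [23]. Those results use smoothness or convexity in the observed coordinates, and Theorem 4 needs neither. Theorem 5 uses a resisting oracle in the sense of [4].

## 6 Examples

**Example 1 (Policy optimization).** Consider a finite discounted Markov decision process whose initial distribution has full support. The map from a policy to its occupancy measure $\lambda$ is rational with no poles on the set of policies, and its image is a polytope. The inverse, $\pi(a\mid s)=\lambda(s,a)/\sum_{a'}\lambda(s,a')$, is Lipschitz because the denominators are bounded below.

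After passing to affine hulls and scaling, any Lipschitz convex function of $\lambda$ is hidden convex with a Lipschitz Jacobian [2, 6]. Given unbiased gradients of bounded variance, Theorem 3 yields $O(\epsilon^{-2})$ calls.

**Example 2 (Random truncation).** Let $f(x)=\mathbb E\,F(x\wedge\omega)$ on a box, where $F$ is convex and Lipschitz and $\omega$ has independent coordinates. This function is convex in the variable $\mathbb E[x\wedge\omega]$ [8]. The Jacobian of that map is $\mathrm{diag}(\Pr[\omega_i>x_i])$. Assumption 1.1 holds after scaling if the $\omega_i$ have bounded densities and these probabilities are bounded below. The method does not need to know the law of $\omega$.

## 7 Discussion

With a smooth change of variables, hidden convex problems have the same dimension-free dependence on $\epsilon$ as convex ones. With a bi-Lipschitz change of variables, they are provably harder at high accuracy.

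Several questions remain open.

- We do not know whether the dependence on $\kappa$ in Theorem 3 is optimal.
- We do not know whether the rates of [2] can be improved with no regularity of the Jacobian.
- The maps in Theorem 5 are not smooth, so fewer queries may suffice at high accuracy when $M$ is bounded.
- Theorem 5 covers only deterministic methods, and a $(\log\log\frac1\epsilon)^d$ gap separates it from Theorem 4.

## A Hidden Convex Functions

### A.1 Proof of Lemma 1

Differentiating (2) gives $\|J(x)^{-1}\|\le1$ in the interior of $X$, and by continuity on all of $X$. Consequently $\|J(x)^{-1}-J(x')^{-1}\|\le M\|x-x'\|$.

Let $T_x(y)=\phi(y)-\phi(x)-J(x)(y-x)$. Then

$$\|T_x(y)\|\le\tfrac M2\|y-x\|^2,\qquad p_x(y)=y+J(x)^{-1}T_x(y),$$

which proves (b).

For (a), convexity of $g$ gives

$$\langle f'(x),p_x(y)-x\rangle=\langle g'(\phi(x)),\phi(y)-\phi(x)\rangle\le f(y)-f(x).$$

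The curve $\Gamma(t)=\phi^{-1}\big((1-t)\phi(x)+t\phi(y)\big)$ lies in $X$, and $\|\Gamma(t)-x\|=O(t)$ by (2). Hence

$$t\big(\phi(y)-\phi(x)\big)=J(x)(\Gamma(t)-x)+O(t^2),$$

so $(\Gamma(t)-x)/t\to p_x(y)-x$. It follows that $\langle\nu,p_x(y)-x\rangle\le0$ for every $\nu\in N_X(x)$. Adding the two inequalities proves (a).

For (c), the identity

$$T_x(y)-T_{x'}(y)=T_x(x')+\big(J(x')-J(x)\big)(y-x')$$

shows that $\|T_x(y)-T_{x'}(y)\|\le\frac32M\rho\|x-x'\|$. Therefore

$$\|p_x(y)-p_{x'}(y)\|\le\big(\tfrac32M\rho+\tfrac12M^2\rho^2\big)\|x-x'\|\le2M\rho\|x-x'\|.\qquad\blacksquare$$

## B Accelerating Descent

### B.1 Proof of Theorem 2

**The iterates.** The point $(1-\tau_k)y_{k-1}+\tau_kx_0$ belongs to $X$ and lies within $r\tau_k$ of $x_k$. So all sufficiently small step sizes are admissible in step 2, and $\eta_k$ exists by continuity. The optimality condition for the projection gives $\nu_k\in N_X(y_k)$.

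Put $v_k=(x_k-y_k)/\tau_k$ and $w_k=z_{k-1}-v_k$. Then $\|v_k\|\le2r$ and

$$y_k=(1-\tau_k)y_{k-1}+\tau_kw_k. \tag{4}$$

By the choice of $\eta_k$,

$$a_k(h_k+\nu_k)=\mu_kv_k,\quad\text{where }\mu_k\ge\beta_k,\text{ with equality unless }\|v_k\|=2r. \tag{5}$$

Every $w_k$ lies within $3r$ of $x_0$. By (4), so does every $y_k$, and

$$\|y_k-y_{k-1}\|\le6r\tau_k. \tag{6}$$

**The moving target.** Define

$$c_k=p_{y_k}(\bar x)+\frac{A_{k-1}}{a_k}\big(p_{y_k}(y_{k-1})-y_{k-1}\big).$$

Since $A_{k-1}/a_k\le1/\tau_k$, Lemma 1(b) and (6) bound the norm of the second term by $18Mr^2\tau_k$. Also $\|p_{y_k}(\bar x)-\bar x\|\le\frac M2(3.5r)^2\le7Mr^2$. Thus $\|c_k-\bar x\|\le25Mr^2\le r/2$, and so $c_k\in B$.

Lemma 1(c) with $\rho=6r$, together with (6), gives

$$\|c_{k+1}-c_k\|\le12Mr\cdot6r\tau_k+36Mr^2\tau_k=108Mr^2\tau_k\le\frac{7r}k. \tag{7}$$

**One iteration.** Let $F_k=A_k(f(y_k)-f(\bar x))$ and $s_k=f'(y_k)+\nu_k$. Apply Lemma 1(a) at $y_k$ to the points $y_{k-1}$ and $\bar x$, with weights $A_{k-1}$ and $a_k=A_k-A_{k-1}$. By (4), $A_ky_k=A_{k-1}y_{k-1}+a_kw_k$, so

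$$F_k-F_{k-1}\le\big\langle s_k,\ A_ky_k-A_{k-1}p_{y_k}(y_{k-1})-a_kp_{y_k}(\bar x)\big\rangle=a_k\langle s_k,w_k-c_k\rangle. \tag{8}$$

Write $\zeta_k=\xi_k-f'(y_k)$ and $\zeta_k'=h_k-f'(\Pi_Xx_k)$. We split

$$\begin{aligned}\langle s_k,w_k-c_k\rangle={}&\langle\xi_k+\nu_k,z_k-c_k\rangle+\langle h_k+\nu_k,w_k-z_k\rangle\\&+\langle\xi_k-h_k,w_k-z_k\rangle-\langle\zeta_k,w_k-c_k\rangle\end{aligned}$$

and treat the four terms in order.

*First term.* Since $c_k\in B$, the projection in step 4 gives

$$a_k\langle\xi_k+\nu_k,z_k-c_k\rangle\le\tfrac{\beta_k}2\big(\|z_{k-1}-c_k\|^2-\|z_k-c_k\|^2-\|z_{k-1}-z_k\|^2\big).$$

*Second term.* If $\|v_k\|=2r$, then

$$\langle v_k,w_k-z_k\rangle=\langle v_k,z_{k-1}-z_k\rangle-\|v_k\|^2\le0,$$

because $B$ has diameter $2r$. So in both cases of (5),

$$a_k\langle h_k+\nu_k,w_k-z_k\rangle\le\beta_k\langle v_k,w_k-z_k\rangle=\tfrac{\beta_k}2\big(\|z_{k-1}-z_k\|^2-\|v_k\|^2-\|w_k-z_k\|^2\big).$$

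*Third term.* Projections are nonexpansive, so $\|y_k-\Pi_Xx_k\|\le\tau_k\|v_k\|$. Hence

$$\|\xi_k-h_k\|\le L\tau_k\|v_k\|+N_k,\qquad N_k=G+\|\zeta_k\|+\|\zeta'_k\|,$$

where $\mathbb EN_k^2\le\Sigma^2$. Young's inequality and $a_k\tau_kL\le3kL\le\frac35\beta_k$ give

$$a_k\langle\xi_k-h_k,w_k-z_k\rangle\le\tfrac{\beta_k}2\|w_k-z_k\|^2+\tfrac{\beta_k}2\|v_k\|^2+\frac{a_k^2N_k^2}{\beta_k}.$$

*Fourth term.* It has mean zero, because $w_k$ and $c_k$ are determined before $\xi_k$ is drawn.

Substituting these bounds into (8) yields

$$\mathbb E[F_k-F_{k-1}]\le\frac{\beta_k}2\,\mathbb E\big[\|z_{k-1}-c_k\|^2-\|z_k-c_k\|^2\big]+\frac{a_k^2\Sigma^2}{\beta_k}. \tag{9}$$

**Summation.** All $z_k$ and $c_k$ lie in $B$, and both $\beta_k$ and $\beta_k/k$ are nondecreasing. By (7), on every sample path,

$$\begin{aligned}\sum_{k=1}^K\frac{\beta_k}2\big(\|z_{k-1}-c_k\|^2-\|z_k-c_k\|^2\big)&\le2r^2\beta_K+2r\sum_{k<K}\beta_k\|c_{k+1}-c_k\|\\&\le2r^2\beta_K+14r^2\sum_{k<K}\frac{\beta_k}k\le16r^2\beta_K.\end{aligned}$$

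Since $a_k\le2k^2$, the last terms of (9) sum to at most $4\Sigma rK^{5/2}$. As $F_0=0$, we obtain

$$\mathbb EF_K\le80LKr^2+20\Sigma rK^{5/2}.$$

Dividing by $A_K\ge K^3/3$ proves (3). $\blacksquare$

### B.2 Proof of Theorem 3

Condition on $x^s$, and let $\bar x=\phi^{-1}\big((1-q)\phi(x^s)+q\phi(x^*)\big)$. By (2), $\|\bar x-x^s\|\le qD=r/2$. By convexity of $g$, $f(\bar x)-f^*\le(1-q)(f(x^s)-f^*)$. Theorem 2 therefore gives

$$\mathbb E[f(x^{s+1})-f^*]\le(1-q)\,\mathbb E[f(x^s)-f^*]+\frac{q\delta_s}2 .$$

By induction, $\mathbb Ef(x^s)-f^*\le\delta_s$ for all $s$.

Since $r=2qD$, run $s$ makes

$$O\Big(1+\sqrt{qLD^2/\delta_s}+\Sigma^2D^2/\delta_s^2\Big)$$

oracle calls. For $s<S$, the numbers $\delta_s$ exceed $\epsilon$ and decrease with ratio $1-q/2$. Hence

$$\sum_{s<S}\delta_s^{-1/2}\le\frac4{q\sqrt\epsilon},\qquad\sum_{s<S}\delta_s^{-2}\le\frac2{q\epsilon^2},\qquad S\le1+\frac2q\log\frac\Delta\epsilon .$$

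The claim follows from $1/q=\max\{1,100MD\}\le100\kappa$. $\blacksquare$

## C High Accuracy

### C.1 Proof of Theorem 4

Nets of the stated size exist by the volume bound $(1+4\Lambda/\theta)^d\le(505\Lambda^3)^d$. The number $T_j$ of evaluations made by $\mathcal S_j$ satisfies $T_0=1$ and $T_j\le1+n(505\Lambda^3)^dT_{j-1}$, which gives the stated count.

By induction on $j$, a stage at scale $\rho$ moves the current point by at most $2\rho+5\theta\rho\le2.5\rho$, and a whole call with radius $r$ moves it by at most $5r$.

Write $\hat x=\phi(x)$. Let $\mathbb B(t)$ be the ball of radius $t$ around the origin, and $\mathbb B_W(t)$ its intersection with a subspace $W$.

**Claim.** *Let $\dim W=d-j$ and $\|\hat x-u\|\le r$. If $g\le\alpha$ on*

$$P=u+\mathbb B_W(7\Lambda r)+\mathbb B(2^{-n}r),$$

*then $f(\mathcal S_j(x,r))\le\alpha$.*

The theorem is the case $j=d$, $u=\phi(x^*)$, $r=D$ and $\alpha=f^*+GD2^{-n}$.

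We prove the claim by induction on $j$. For $j=0$ we have $\hat x\in P$. Let $j\ge1$, and suppose that the output has value greater than $\alpha$. Let $x_i$ be the current point after $i$ stages. Values never increase, so $f(x_i)>\alpha$ for all $i$.

Let $u_i$ be the projection of $\hat x_i$ onto $u+W$. Then $\|u_i-u\|\le\|\hat x_i-u\|\le6\Lambda r$, so

$$u_i+\mathbb B_W(\Lambda r)+\mathbb B(2^{-n}r)\subseteq P. \tag{10}$$

We show that $\|\hat x_i-u_i\|\le2^{-i}r$ for all $i\le n$. At $i=n$ this puts $\hat x_n$ in $P$, a contradiction.

The bound holds at $i=0$. Suppose it holds at $i$ and fails at $i+1$. Put $\rho=2^{-i}r$ and $b=\hat x_{i+1}-u_i$. Then

$$\|b\|\le\rho+2.5\Lambda\rho\le4\Lambda\rho,\qquad\mathrm{dist}(b,W)>\rho/2 .$$

Consider the set

$$Q=u_i+\Big\{tb:0\le t\le\tfrac1{2\Lambda}\Big\}+\mathbb B_W(\Lambda r/2)+\mathbb B(2^{-n}r/2).$$

By (10), each point of $Q$ is a convex combination of $\hat x_{i+1}$, with weight at most $1/2$, and a point of $P$. So on $Q$,

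$$g\le\alpha':=\tfrac12\big(f(x_{i+1})+\alpha\big)<f(x_{i+1}).$$

Let $u'=u_i+b/(4\Lambda)$ and $W'=W+\mathrm{span}(b)$. Take any $tb+v\in W'$, with $v\in W$, of norm at most $7\Lambda\theta\rho=\rho/(18\Lambda)$. Then $|t|\le1/(9\Lambda)$ and $\|v\|\le\rho/18+4\rho/9=\rho/2$. Therefore

$$u'+\mathbb B_{W'}(7\Lambda\theta\rho)+\mathbb B(2^{-n}\theta\rho)\subseteq Q .$$

Finally, $\|u'-\hat x_i\|\le2\rho$, so by (2) the point $\phi^{-1}(u')$ lies in the ball searched at this stage. Some net point $w$ thus has $\|\hat w-u'\|\le\theta\rho$. The claim for $j-1$ gives

$$f(\mathcal S_{j-1}(w,\theta\rho))\le\alpha'<f(x_{i+1}),$$

which contradicts the choice of $x_{i+1}$. $\blacksquare$

### C.2 Proof of Theorem 5

The instance has $d$ nested valleys. Each level of the function is visible only from the floor of the preceding valley.

**Parameters.** Set

$$\omega=\frac{\Lambda-1}{6\sqrt d},\quad \delta=\frac\omega{n^d},\quad H=\Big(\frac{14}\delta\Big)^n,\quad \rho_i=(4H)^{i-d},\quad t_i=\frac{\rho_i}H,\quad \gamma=\frac{\omega t_1}{12},\quad \lambda_i=\gamma^{i-1}.$$

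Note that $\rho_{i-1}=t_i/4$. Write $\pi_ix=(x_i,\dots,x_d)$, and let $\chi(t)=\min\{1,(2-4|t|)_+\}$. This cutoff is $4$-Lipschitz, equals $1$ for $|t|\le1/4$, and vanishes for $|t|\ge1/2$.

**The family.** Let $B_1,\dots,B_d$ be $\omega$-Lipschitz functions bounded by $\omega$ in absolute value, and put $\psi_i(x)=x_i+B_i(\pi_ix)$. Define $e_{d+1}=0$ and

$$e_i=\lambda_i\big(|\psi_i|-|x_i|\big)+\chi(\psi_i/t_i)\,e_{i+1},\qquad f=\sum_{i=1}^d\lambda_i|x_i|+e_1 .$$

Each $\psi_i$ is a $2$-Lipschitz function of $\pi_ix$. Downward induction gives $|e_i|\le\lambda_i$ and

$$\mathrm{Lip}(e_i)\le3\lambda_i+8\lambda_{i+1}/t_i+4\lambda_{i+1}\le4\lambda_i .$$

To see that $f$ is hidden convex, define

$$\varphi_i=\psi_i-\mathrm{sign}(\psi_i)\big(1-\chi(\psi_i/t_i)\big)\frac{e_{i+1}}{\lambda_i}.$$

The subtracted term has magnitude at most $\gamma\le t_i/4$ and vanishes unless $|\psi_i|>t_i/4$, so it does not change the sign of $\psi_i$. Hence $\lambda_i|\varphi_i|-\lambda_i|x_i|=e_i-e_{i+1}$. Summing over $i$ gives

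$$f=\sum_i\lambda_i|\varphi_i| .$$

The subtracted term has Lipschitz constant at most $8\gamma/t_i+4\gamma\le\omega$. So $\varphi-\mathrm{id}$ is $a$-Lipschitz and bounded in norm by $a$, where $a=2\sqrt d\,\omega=(\Lambda-1)/3$. By the contraction principle, $\varphi$ is a bijection of $\mathbb R^d$.

Take $\phi=\varphi/(1-a)$ and $g(u)=(1-a)\sum_i\lambda_i|u_i|$. Then (2) holds, and $\phi$ is $\Lambda$-Lipschitz because $(1+a)/(1-a)\le\Lambda$. Moreover $g$ is $2$-Lipschitz, $\|\phi(0)\|\le1$, and $f^*=0$ is attained where $\phi=0$.

**The adversary.** Start with $B_i=0$ for all $i$. Every query *reaches level* $1$. When a query $x$ reaches level $i\le d$, let $R_i(x)$ be the minimum of $\rho_i$ and the distances $\|\pi_i(x-x')\|$ to the earlier queries $x'$ that reached level $i$. Add to $B_i$ the function

$$w\mapsto\pm\delta\big(\tfrac12R_i(x)-\|w-\pi_ix\|\big)_+ ,$$

choosing the sign so that afterwards

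$$|\psi_i(x)|\ge\tfrac12\delta R_i(x). \tag{11}$$

If $|\psi_i(x)|\le t_i$, the query reaches level $i+1$. Otherwise it stops at level $i$. The adversary then answers with the current $f$.

Each $B_i$ receives fewer than $n^d$ additions, so it remains $\omega$-Lipschitz and bounded by $\omega$. An addition at level $i$ vanishes near every earlier query that reached level $i$. If $x$ stops at level $i$, then $\chi(\psi_i/t_i)=0$ near $x$, so near $x$ the function $f$ does not depend on $B_{i+1},\dots,B_d$. Thus all answers, and all inequalities (11), remain valid for the final instance.

**Separated queries.** Let $Q_i$ be the set of queries that reach level $i$. We show that for each $p\in Q_{i+1}$ there are $q_1,\dots,q_n\in Q_i$ with

$$\|\pi_i(q_m-p)\|\le\rho_i,\qquad\|\pi_i(q_m-q_{m'})\|>t_i\quad(m\ne m'). \tag{12}$$

Put $r_m=t_i(14/\delta)^{m-1}$, so that $r_{n+1}=\rho_i$. For $m\le n$, let $q$ be the earliest query in $Q_i$ with $\|\pi_i(q-p)\|\le r_m$. Such a query exists because $p\in Q_i$. Then $|\psi_i(q)|\le t_i+2r_m\le3r_m$, and (11) gives

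$$R_i(q)\le6r_m/\delta<\rho_i .$$

So some earlier query $q_m\in Q_i$ satisfies $\|\pi_i(q_m-q)\|\le6r_m/\delta$. By the choice of $q$,

$$r_m<\|\pi_i(q_m-p)\|\le7r_m/\delta=r_{m+1}/2 .$$

For $m<m'$, it follows that $\|\pi_i(q_m-q_{m'})\|>r_{m'}/2\ge t_i$. This proves (12).

**Counting.** We claim that if $p\in Q_{i+1}$, then at least $n^i$ queries $x$ satisfy $\|\pi_i(x-p)\|\le2\rho_i$. For $i=1$ this follows from (12).

For $i>1$, apply the induction hypothesis to each $q_m\in Q_i$. It gives $n^{i-1}$ queries $x$ with

$$\|\pi_i(x-q_m)\|\le\|\pi_{i-1}(x-q_m)\|\le2\rho_{i-1}=t_i/2 .$$

By (12), these $n$ groups are disjoint, and their projections lie within $\rho_i+t_i/2\le2\rho_i$ of $\pi_ip$. The claim follows.

**Conclusion.** There are fewer than $n^d$ queries, so $Q_{d+1}$ is empty. Every query $x$ therefore stops at some level $i$, and

$$f(x)\ge\lambda_i|\varphi_i(x)|\ge\lambda_i(t_i-\gamma)\ge\lambda_dt_1/2>\gamma^d .$$

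Finally, $t_1\ge(4H)^{-d}$ and $\log H=n\big(\log(14/\omega)+d\log n\big)$. Hence $\log(\gamma^{-d})\le Cd^3n\log n$ for a constant $C$ that depends only on $\Lambda$. $\blacksquare$
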